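\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\Tmf}{\mathit{Tmf}}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\Tcf}{\mathit{Tcf}}
\newcommand{\MString}{\mathit{MString}}
\newcommand{\MSpin}{\mathit{MSpin}}
\newcommand{\gl}{\mathit{gl}_1}
\newcommand{\ei}{E_\infty}
\newcommand{\hi}{H_\infty}
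\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Oi}{\Omega^\infty}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}

\title{Lifting $H_\infty$ orientations of $\mathit{tmf}$ to $E_\infty$ orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An orientation of a commutative ring spectrum may preserve power operations, in which case it is an $\hi$ map, or it may refine to a map of $\ei$ ring spectra. The forgetful functor from $\ei$ maps to $\hi$ maps is in general neither full nor faithful. We determine its behavior in the example that motivated this comparison, the orientations of topological modular forms.

At every prime $p$, we prove that each $\hi$ map from the Thom spectrum of a $4$-connected infinite loop space to the $p$-completion of $\tmf$ lifts to an $\ei$ map. For $\MString$ the same holds integrally. We also prove that an $\hi$ map $\MString\to\tmf$ is determined by its genus. Thus the Witten genus has exactly one $\hi$ lift, although this lift has continuum many $\ei$ refinements.

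The main ingredient is an unstable splitting: the boundary map in the chromatic fracture square for the units of $\tmf$ vanishes on $4$-connected spaces. The same method shows that the zeroth space of $p$-complete $\tmf$ is a direct factor of the zeroth space of its $K(2)$-localization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Witten genus assigns a modular form to each closed string manifold. Ando, Hopkins, and Strickland realized it by multiplicative orientations of elliptic spectra and showed that these are compatible with power operations \cite{AHS01,AHS04}. Ando, Hopkins, and Rezk later constructed a map of $\ei$ ring spectra
\[
  \MString\longrightarrow\tmf
\]
with this genus \cite{AHR}. Two questions arise from this history. The first is whether compatibility with power operations already forces an orientation of $\tmf$ to be $\ei$. The second is whether the resulting map is well defined. The construction in \cite{AHR} involves a choice at the prime $2$, and the genus does not record the effect of this choice on torsion.

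Johnson and Noel took this example as the motivation for a general obstruction theory \cite{JN14}. An $\hi$ map is a map of algebras over the $\ei$ monad in the homotopy category, and their spectral sequence contains an infinite sequence of obstructions to making such a map strict. They showed by rational examples that a lift need not exist and need not be unique. For $\tmf$ at the primes $2$ and $3$ the obstruction groups are built from the $\tmf$-cohomology of iterated extended powers, and their algebraic description of the $E_2$-term does not apply.

We answer both questions, without computing these cohomology groups. Write $\ei(M,R)$ for the space of $\ei$ ring maps and $\hi(M,R)$ for the set of homotopy classes of $\hi$ maps. The first answer is the following lifting theorem.

\begin{thmA}
Let $X$ be a $4$-connected infinite loop space and let $M$ be the Thom spectrum of an infinite loop map $X\to BGL_1S$. Suppose that either
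\begin{enumerate}
\item[(a)] $R$ is one of $\tmf^\wedge_p$, $\Tmf^\wedge_p$, $\TMF^\wedge_p$, $L_{K(2)}\tmf$, for any prime $p$, or
\item[(b)] $R$ is one of $\tmf$, $\Tmf$, $\TMF$, and $\pi_nX\otimes\bQ=0$ for all odd $n$.
\end{enumerate}
Then the forgetful map
\[
  \pi_0\ei(M,R)\longrightarrow\hi(M,R)
\]
is surjective. In case \textup{(a)}, any two lifts of an $\hi$ map are homotopic as $A_\infty$ maps.
\end{thmA}

The proof is in Section~\ref{sec:proofA}. We do not assume that an $\ei$ map $M\to R$ exists. Both cases apply to $\MString$, to $MU\langle6\rangle$, and to the Thom spectra of all higher connective covers of $BO$ and $BU$. For $\MString$ we also determine the target and the fibers of the forgetful map. The \emph{genus} of a map $\MString\to\tmf$ is the induced homomorphism $\pi_*\MString\to\pi_*\tmf\otimes\bQ$.

\begin{thmB}\leavevmode
\begin{enumerate}
\item Two $\hi$ maps $\MString\to\tmf$ with the same genus are homotopic.
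\item The homotopy classes of $\ei$ lifts of any $\hi$ map $\MString\to\tmf$ form a torsor under $\prod_{\bN}\bZ/2$.
\end{enumerate}
In particular, the Witten genus lifts to exactly one $\hi$ map, and to $2^{\aleph_0}$ homotopy classes of $\ei$ maps.
\end{thmB}

It follows that the string orientation is canonical as a homotopy class. The homomorphism $\pi_*\MString\to\pi_*\tmf$, torsion included, and the $\tmf$-Thom classes of string bundles do not depend on the choices in \cite{AHR}. Any other construction that gives the Witten genus and preserves power operations gives the same map.

Both theorems rest on a property of Rezk's logarithms $\ell_n\colon\gl R\to L_{K(n)}R$.

\begin{thmC}
Let $R$ be $\Tmf^\wedge_p$, $\TMF^\wedge_p$, or $L_{K(2)}\tmf$. The boundary map
\[
  \partial\colon L_{K(1)}L_{K(2)}\gl R\longrightarrow\Sigma L_{K(1)\vee K(2)}\gl R
\]
induces zero on the reduced degree zero cohomology of every $4$-connected pointed space. Consequently, for such a space $Z$, a unit in $1+\widetilde R^0(Z)$ is determined by its images under $\ell_1$ and $\ell_2$.
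\end{thmC}

The Bousfield--Kuhn functors solve the lifting problem at each single height, and Theorem~C says that nothing is lost when heights one and two are glued. The theorem holds only for spaces. At $p=2$ the map $\partial$ is nonzero on the spectrum $ko\langle8\rangle$, and its image is the group in Theorem~B(2).

For $p\geq5$, Theorem~C follows from evenness. For $p=2,3$ we first use the logarithms to lift every $KO^\wedge_p$-class on a $4$-connected space to $\tmf^\wedge_p$. It follows that the $j$-invariant acts on the image of $\partial$. This action is surjective, because $j$ is a unit at height one. It is also topologically nilpotent, because $j$ vanishes at the supersingular point. So the image is zero.

The argument has several further consequences:
\begin{itemize}
\item For \emph{every} $p$-complete $E(2)$-local $\ei$ ring $R$ and every $M$ as above, an $\hi$ map $M\to R$ exists if and only if an $\ei$ map exists (Corollary~\ref{cor:general}).
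\item The Johnson--Noel spectral sequence for infinite loop maps $X\to GL_1\tmf^\wedge_p$ is concentrated on two lines at $E_2$ (Proposition~\ref{prop:E2}).
\item For $p=2,3$ we determine the homotopy type of $\ei(\MString,\tmf^\wedge_p)$ (Example~\ref{ex:space}).
\item The space $\Oi\tmf^\wedge_p$ is a direct factor of $\Oi L_{K(2)}\tmf$ (Theorem~\ref{thm:wilson}).
\end{itemize}
We do not know whether the connectivity hypothesis can be removed from Theorem~A, or whether Theorem~B(1) extends to ring maps that are not $\hi$.

\subsection*{Related work}
Ando, Hopkins, and Rezk determined which genera come from $\ei$ maps $\MString\to\tmf$ \cite{AHR}, and Naumann and Sprang showed that there are uncountably many \cite{NS19}. By Theorems~A and~B their list is also a list of the $\hi$ maps, without repetition. It was known that the $\ei$ maps with a given genus differ by classes of order at most two coming from $[\Sigma KO,L_{K(1)}L_{K(2)}\tmf]$; see the main theorem of \cite{DW15}. Theorem~B(2) evaluates this ambiguity. The new point in Theorem~B is that the ambiguity disappears on underlying maps, and that there are no further $\hi$ maps. The use of the fracture square of $\gl\tmf$, and the appearance of Atkin's operator in it, come from \cite{Hop02,AHR}.

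The closest lifting theorems concern the source $MU$. Hopkins and Lawson constructed an obstruction theory for $\ei$ complex orientations \cite{HL18}. Following work of Balderrama on Lubin--Tate spectra \cite{Bal23}, Senger used it to prove that $\hi$ complex orientations of even Landweber exact $\ei$ rings of height at most two lift uniquely \cite{Sen23}. In those results the obstruction groups vanish by evenness, which $\tmf$ lacks at $2$ and $3$. Our Lemma~\ref{lem:KU} follows an argument in \cite[\S3]{Sen23}.

Madsen, Snaith, and Tornehave compared transfer-commuting maps with infinite loop maps for spaces related to $K$-theory \cite{MST77}. Proposition~\ref{prop:mono} is a formal consequence of the theorem of Bousfield and Kuhn \cite{Bou87,Kuh89}; the section used in its proof is studied in \cite{Kuh06}. Theorem~\ref{thm:wilson} is modeled on W.~S.~Wilson's splittings of the spaces of $BP\langle n\rangle$ \cite{SW75}, although its proof at $2$ and $3$ is different.

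\subsection*{Conventions/Terminology}
We work in the $\infty$-categories of spaces and spectra. An object is $n$-\emph{connected} if $\pi_i=0$ for $i\leq n$, and $n$-\emph{truncated} if $\pi_i=0$ for $i>n$. For a pointed space $Z$ and a spectrum $Y$ we put $[Z,Y]=[\Si Z,Y]=\widetilde Y^0(Z)$.

We write $Q=\Oi\Si$, and we write $T$ and $C$ for the free $\ei$-algebra monads on spectra and on unpointed spaces. All algebra structure maps are called $\mu$. A map $f\colon M\to R$ between $\ei$ rings is $\hi$ if $f\mu\simeq\mu\circ Tf$.

When a prime $p$ is fixed we put $L=L_{K(1)\vee K(2)}$, and we call $Y$ \emph{local} if $Y\simeq LY$. Equivalently, $Y$ is $p$-complete and $E(2)$-local. We abbreviate $KO^\wedge_p$ to $KO_p$.

\section{Orientations as homotopy algebra maps}\label{sec:orientations}

In Section~\ref{sec:sections} we translate the $\hi$ condition into a condition on sections of a principal fibration. That condition makes sense with any spectrum in place of $\gl R$. In Section~\ref{sec:mono} we solve the lifting problem when this spectrum has a single chromatic height.

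\subsection{Sections and Thom classes}\label{sec:sections}
Fix a $0$-connected spectrum $b$, put $X=\Oi b$, and let $\varepsilon\colon\Si X\to b$ be the counit. Let $J\colon b\to\Sigma Y$ be a map of spectra. For a spectrum $W$ over $b$, let $N_Y(W)$ be the set of homotopy classes of nullhomotopies of $W\to b\to\Sigma Y$. It is either empty or a torsor under $[W,Y]$. For a pointed space $Z$ over $X$ we write $N_Y(Z)=N_Y(\Si Z)$. This is the set of homotopy classes of pointed lifts of $Z\to X$ along the infinite loop map
\[
  P=\Oi\fib(J)\longrightarrow X.
\]

\begin{defn}
A class $h\in N_Y(X)$, regarded as a section $X\to P$, is a \emph{homotopy $Q$-section} if the two lifts $h\mu$ and $\mu\circ Qh$ of $\mu\colon QX\to X$ agree in $N_Y(QX)$.
\end{defn}

The restriction $\varepsilon^*H$ of any $H\in N_Y(b)$ is a homotopy $Q$-section. A map $Y\to Y'$ induces an infinite loop map $P\to P'$ over $X$, so it preserves homotopy $Q$-sections.

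Now let $M$ be the Thom spectrum of a map $b\to\Sigma\gl S$ and let $R$ be an $\ei$ ring. Take $Y=\gl R$, and let $J$ be the composite $b\to\Sigma\gl S\to\Sigma\gl R$. We use the universal property of Thom spectra in the following form \cite{ABGHR,ACB19}. For a space $Z$ over $X$, the lifts of $Z$ to $P$ correspond to the Thom classes $MZ\to R$, that is, to the maps that restrict to a unit at each point of $Z$. If $Z\to X$ is a map of $E_n$-spaces, $1\le n\le\infty$, then the $E_n$ lifts correspond to the Thom classes with the structure of an $E_n$ ring map. These correspondences are natural and commute with forgetting structure. In particular,
\begin{equation}\label{eq:thom}
  \pi_0\ei(M,R)=N_{\gl R}(b),\qquad
  \pi_0A_\infty(M,R)=N_{\gl R}(\Sigma^{-1}\Si BX),
\end{equation}
and $N_{\gl R}(X)$ is the set of homotopy classes of unit-preserving maps $M\to R$.

\begin{lem}\label{lem:translate}
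The class $h\in N_{\gl R}(X)$ of an $\hi$ map $f\colon M\to R$ is a homotopy $Q$-section.
\end{lem}

\begin{proof}
The Thom spectrum functor is symmetric monoidal and preserves colimits, so the Thom spectrum of $\mu\colon CX\to X$ is $TM$. The map $f\mu\colon TM\to R$ corresponds to the lift $h\mu\colon CX\to P$. The map $\mu\circ Tf$ underlies the $\ei$ map freely generated by $f$. It therefore corresponds to the $\ei$ lift freely generated by $h$, which is $\mu\circ Ch$. So the two lifts in the definition agree after restriction along the natural map $CX\to QX$.

It remains to see that this restriction is injective. The map $T(\Si_+X)=\Si_+CX\to\Si_+QX$ restricts on $T(\Si X)$ to the Snaith equivalence, since $X$ is connected \cite[Ch.~VII]{LMS86}. It is thus a split epimorphism, and $(\gl R)^0(QX)\to(\gl R)^0(CX)$ is injective.
\end{proof}

\subsection{Coefficients of a single height}\label{sec:mono}
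For each $n\geq1$ there is a functor $\Phi_n$ from the homotopy category of pointed spaces to that of spectra, with a natural isomorphism $\Phi_n\Oi\cong L_{K(n)}$ \cite{Bou87,Kuh89}. Applying $\Phi_n$ to the unit $\Oi W\to Q\Oi W$ gives a natural map
\begin{equation}\label{eq:section}
  s_W\colon L_{K(n)}W\longrightarrow L_{K(n)}\Si\Oi W
  \qquad\text{with}\qquad \varepsilon s_W=\mathrm{id}.
\end{equation}
For $0$-connected $W$, the Hurewicz homomorphism gives such a natural section after rationalization.

\begin{prop}\label{prop:mono}
Suppose that $Y$ is rational, or $K(n)$-local for some $n\geq 1$. Then $\varepsilon^*\colon N_Y(b)\to N_Y(X)$ is injective, and its image is the set of homotopy $Q$-sections.
\end{prop}

\begin{proof}
By \eqref{eq:section}, the map $\varepsilon^*\colon[b,\Sigma^iY]\to[X,\Sigma^iY]$ is injective for all $i$. The case $i=0$ gives the first claim.

Let $h$ be a homotopy $Q$-section. Its existence shows that $J\varepsilon$ is null, so $J$ is null by the case $i=1$. Choose $H_0\in N_Y(b)$. It splits $P$ as the product of infinite loop spaces $X\times\Oi Y$, and $h$ becomes $(\mathrm{id},x)$ for some $x\colon\Si X\to Y$. The condition on $h$ now reads
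\[
  x\circ\varepsilon_{\Si X}=x\circ\Si\Oi\varepsilon\qquad\text{in }[QX,Y].
\]
Localize and precompose with $s_{\Si X}$. The left side becomes $x$. By naturality of $s$, the right side becomes $xs_b\varepsilon$. Hence $h=\varepsilon^*(H_0+xs_b)$.
\end{proof}

\section{Chromatic theory of the units}\label{sec:units}

This section proves Theorem~C. Section~\ref{sec:fracture} sets up the fracture square and treats even spectra. After recalling what we need about $\tmf$ in Section~\ref{sec:tmf}, we split its units at $2$ and $3$ in Section~\ref{sec:small} and finish the proof in Section~\ref{sec:proofC}. Some $K(1)$-local calculations are deferred to Section~\ref{sec:lemmas}. From the rest of the paper they use only the facts and notation of Section~\ref{sec:tmf}. The prime $p$ is fixed throughout.

\subsection{The fracture square}\label{sec:fracture}
For a local spectrum $Y$ put $Y_1=L_{K(1)}Y$, $Y_2=L_{K(2)}Y$, and $Y_{12}=L_{K(1)}Y_2$. The chromatic fracture square gives a natural cofiber sequence
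\begin{equation}\label{eq:fracture}
  Y\longrightarrow Y_1\vee Y_2\longrightarrow Y_{12}\overset{\partial}{\longrightarrow}\Sigma Y.
\end{equation}

\begin{defn}
A local spectrum $Y$ is \emph{unstably split} if $\partial\colon[Z,Y_{12}]\to[Z,\Sigma Y]$ is zero for every $4$-connected pointed space $Z$.
\end{defn}

If $Y$ is unstably split and $Z$ is $4$-connected, we may apply the definition to $Z$ and to $\Sigma Z$. This gives a short exact sequence
\begin{equation}\label{eq:ses}
  0\longrightarrow[Z,Y]\longrightarrow[Z,Y_1]\oplus[Z,Y_2]\longrightarrow[Z,Y_{12}]\longrightarrow0.
\end{equation}
Finite wedges of unstably split spectra are unstably split. A $K(1)$-local spectrum is unstably split, since $Y_2=0$.

Rezk's logarithm $\ell_n\colon\gl R\to L_{K(n)}R$ is natural in the $\ei$ ring $R$ and is a $K(n)$-equivalence \cite{Rez06}. So for $Y=L\gl R$ the logarithms identify $Y_1$, $Y_2$, and $Y_{12}$ with $L_{K(1)}R$, $L_{K(2)}R$, and $L_{K(1)}L_{K(2)}R$.

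\begin{lem}\label{lem:discrepancy}
Let $R$ be a local $\ei$ ring and put $Y=L\gl R$. For every $4$-connected spectrum $W$, the map $\Map(W,\gl R)\to\Map(W,Y)$ is an equivalence. If $W$ lies over $b$, then $N_{\gl R}(W)\to N_Y(W)$ is a bijection.
\end{lem}

\begin{proof}
Since $R$ is $E(2)$-local, the fiber of $\gl R\to L_{E(2)}\gl R$ is $2$-truncated \cite[Thm.~4.11]{AHR}. Its $p$-completion is the fiber of $(\gl R)^\wedge_p\to Y$, which is therefore $3$-truncated. The fiber of $\gl R\to(\gl R)^\wedge_p$ is $0$-truncated, because $\pi_i\gl R=\pi_iR$ is derived $p$-complete for $i\geq1$. So $\Sigma\gl R\to\Sigma Y$ has $4$-truncated fiber, and $\Map(W,\Sigma\gl R)\to\Map(W,\Sigma Y)$ is an inclusion of path components. Both claims follow by taking path spaces.
\end{proof}

Call a spectrum \emph{$K$-even} if it is $K(1)$-local, it is an $MU$-module in the homotopy category, and its homotopy is torsion-free and concentrated in even degrees.

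\begin{prop}\label{prop:even}
Let $N$ be $K$-even, let $Y$ be $p$-complete, and let $\delta\colon N\to\Sigma Y$ be any map.
\begin{enumerate}
\item If $\pi_iY=0$ for all odd $i\geq5$, then $\delta$ vanishes on $[Z,N]$ for every $4$-connected pointed space $Z$.
\item If $\pi_iY=0$ for all odd $i\geq-1$, then $\delta$ vanishes on $[Z,N]$ for every pointed space $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:KU} we may assume that $N$ is the $p$-completion of a wedge $N'$ of copies of $KU$. In (1), every class factors through $\Oi\tau_{\geq5}N$. The map $\Oi\tau_{\geq5}N'\to\Oi\tau_{\geq5}N$ is a mod $p$ homology equivalence, so it induces an isomorphism on $Y$-cohomology. Its source is a weak product of copies of $BU\langle6\rangle$. The integral homology of $BU\langle 6\rangle$ is free and even \cite{AHS01}, so the source has a cell structure whose positive-dimensional cells have even dimension at least $6$. Every pointed map from such a complex to $\Oi\Sigma Y$ is null, by induction over the cells.

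In (2) the space $\Oi\Sigma Y$ is connected. We apply the same argument to each component of $\Oi N$, with $BU$ in place of $BU\langle6\rangle$.
\end{proof}

\subsection{Topological modular forms}\label{sec:tmf}
Put $A=\Tmf^\wedge_p$, and name the maps in its fracture square as follows:
\[
\begin{CD}
A @>>> A_2\\
@VVV @VV{\iota}V\\
A_1 @>{\kappa}>> A_{12}.
\end{CD}
\]
On $q$-expansions, let $U$ and $V$ be the operators that send $\sum a_nq^n$ to $\sum a_{pn}q^n$ and to $\sum a_nq^{pn}$. They preserve the $p$-adic modular forms of each weight \cite{Ser73}. In weight $k$ the Hecke operator is $T_p=U+p^{k-1}V$. We use the following standard facts.

\begin{enumerate}
\item[(T1)] The rings $A$ and $\TMF^\wedge_p$ are local, and $A\to\TMF^\wedge_p$ is a $K(2)$-equivalence. The connective covers of $\Tmf$ and $A$ are $\tmf$ and $\tmf^\wedge_p$. Each $\pi_iA$ is a finitely generated $\bZ_p$-module. For odd $i\geq-1$, the groups $\pi_i$ of $\Tmf$, of $\TMF$, and of their completions are killed by $24$. See \cite{Beh14,BR21}.

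\item[(T2)] For $p\geq5$ the ring $A$ is complex orientable, $A_1$ and $A_{12}$ are $K$-even, and $\kappa$ is injective on mod $p$ homotopy. Here $\kappa$ restricts sections of the powers of $\omega$ from the ordinary locus to the punctured formal neighborhood of the supersingular locus \cite{Beh14}.

\item[(T3)] For $a\geq1$, the form $c_4^a\Delta^m$ lifts to $\pi_*\tmf$ if $m\geq0$, and to $\pi_*\TMF$ for all $m\in\bZ$ \cite{Hop02,BR21}. We fix a lift $j\in\pi_0\TMF$ of $c_4^3/\Delta$.

\item[(T4)] For $p\leq3$ the only supersingular point is $j=0$, and $A_{12}\simeq A_2[j^{-1}]^\wedge_p$. With $t=j^{-1}$ we have
\[
  \pi_*A_1\cong(\pi_*KO[t])^\wedge_p,\qquad \pi_*A_{12}\cong(\pi_*KO(\!(j)\!))^\wedge_p.
\]
The class $c_4$ is a unit in $\pi_*A_1$, and $\pi_{8m}A_1=c_4^m\,\bZ_p[t]^\wedge_p$ is the module of $p$-adic modular forms of weight $4m$. See \cite{Beh14,Hop14,Lau04}. The formula for $A_{12}$ follows from that for $A_1$ by flat base change along $\bZ[t]\to\bZ(\!(j)\!)$, modulo each power of $p$.

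\item[(T5)] There is an $\ei$ map $A_1\to KO[\![q]\!]^\wedge_p$ that realizes $q$-expansion \cite{HiL16}. Setting $q=0$ gives an $\ei$ map $c\colon A_1\to KO_p$.

\item[(T6)] Let $k>0$ and $x\in\pi_{2k}\gl A=\pi_{2k}A$. Modulo torsion,
\[
  \ell_1(x)=(1-p^{k-1}V)x,\qquad \iota\ell_2(x)=\kappa\big((1-T_p+p^{k-1})x\big).
\]
See \cite[\S1]{Rez06} and \cite[\S4]{AHR}.
\end{enumerate}

Let $i\colon I\to A_1$ be the fiber of $c$, and let $\Tcf$ be the fiber of $A\to A_1\to KO_p$. This is the $p$-complete spectrum of topological cusp forms. It is local, and its fracture square presents it as the pullback of $\kappa i$ and $\iota$.

The logarithms present $L\gl A$ as a similar pullback. One map is again $\iota$, and the other is the unique map
\[
  \gamma\colon A_1\longrightarrow A_{12}\qquad\text{with}\qquad\gamma\ell_1=\iota\ell_2.
\]

\subsection{The units at the primes $2$ and $3$}\label{sec:small}

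\begin{prop}\label{prop:units}
Let $p\leq3$. There is a splitting $A_1\simeq F\vee I$ such that $c|_F$ is an equivalence, $\gamma|_F$ is null, and $\gamma|_I$ is the composite of $\kappa i$ with a self-equivalence of $I$. Consequently
\[
  L\gl A\simeq KO_p\vee\Tcf,
\]
and the map $c\ell_1\colon L\gl A\to KO_p$ has a section.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:free}, both $A_1$ and the cofiber $\overline A$ of $\kappa$ are completed wedges of copies of $KO$. By Lemma~\ref{lem:gamma}, the map $\gamma$ induces $\kappa(1-U)$ on $\pi_{8m}$ for every $m$. So the composite of $\gamma$ with $A_{12}\to\overline A$ is zero on these groups, and it is null by Lemma~\ref{lem:maps}. Hence $\gamma=\kappa\varphi$ for some $\varphi\colon A_1\to A_1$. Since $\kappa$ is injective on homotopy, $\varphi$ induces $1-U$ on $\pi_{8m}$.

The operator $U$ preserves constant terms, so $c\varphi$ is zero on each $\pi_{8m}$. It is null by Lemma~\ref{lem:maps}, and so $\varphi=i\varphi'$ for some $\varphi'\colon A_1\to I$. The map $\varphi'i$ induces $1-U$ on $\pi_0I=t\,\bZ_p[t]^\wedge_p$. This is bijective modulo $p$ by Lemma~\ref{lem:U}, so $\varphi'i$ is an equivalence by Lemma~\ref{lem:criterion}. The fiber $F$ of $\varphi'$ now has the required properties.

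Finally, $L\gl A$ is the fiber of $(\gamma,-\iota)\colon F\vee I\vee A_2\to A_{12}$. Since $\gamma|_F$ is null, this fiber is the wedge of $F$ and the pullback of $\kappa i$ and $\iota$.
\end{proof}

Units and additive classes form the same set on a space. So the section just constructed has the following additive consequence.

\begin{cor}\label{cor:lift}
Let $p\leq3$ and let $Z$ be a $4$-connected pointed space. Then $[Z,A]\to[Z,KO_p]$ is surjective. Every $x\in[Z,A_1]$ can be written as
\[
  x=z+tx',
\]
where $z$ comes from $[Z,A]$ and $x'\in[Z,A_1]$.
\end{cor}

\begin{proof}
The map $\ell_1\colon\gl KO_p\to KO_p$ is the $L$-localization, since $L_{K(2)}\gl KO_p\simeq L_{K(2)}KO_p=0$. By naturality of $\ell_1$, the map $L\gl A\to L\gl KO_p$ is therefore identified with $c\ell_1$, which has a section. By Lemma~\ref{lem:discrepancy}, $[Z,\gl A]\to[Z,\gl KO_p]$ is surjective. This is the map $1+\widetilde A^0(Z)\to1+\widetilde{KO}{}_p^0(Z)$, which proves the first claim. The second follows because $A_1\xrightarrow{t}A_1\xrightarrow{c}KO_p$ is a cofiber sequence (Lemma~\ref{lem:free}).
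\end{proof}

\subsection{Proof of Theorem C}\label{sec:proofC}

\begin{lem}\label{lem:j}
Let $p\leq3$, let $E$ be $A$ or $\Tcf$, and let $Z$ be a finite pointed complex. If the kernel of $\partial\colon[Z,A_{12}]\to[Z,\Sigma E]$ is stable under multiplication by $j$, then this homomorphism is zero.
\end{lem}

\begin{proof}
Let $D$ be the image. It is a submodule of the finitely generated $\bZ_p$-module $[Z,\Sigma E]$. By hypothesis $j$ induces an endomorphism of $D$. This endomorphism is surjective, because $j$ is a unit in $\pi_0A_{12}$.

By the Artin--Rees lemma there is a $k$ with $D\cap p^k[Z,\Sigma E]\subseteq pD$. Let $y\in[Z,A_{12}]$. Since $A_{12}/p^k\simeq(A_2/p^k)[j^{-1}]$ and $Z$ is finite, the reduction of $j^my$ lifts to $[Z,A_2/p^k]$ for large $m$. As $\partial\iota$ is null, $\partial(j^my)$ then vanishes in $[Z,\Sigma E/p^k]$. It therefore lies in $p^k[Z,\Sigma E]$, and hence in $pD$.

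So $j$ acts on the finite group $D/pD$ both surjectively and nilpotently. Thus $D=pD$, and $D=0$ by Nakayama's lemma.
\end{proof}

The homotopy groups of $A$ and of $\Tcf$ are finitely generated $\bZ_p$-modules. So their connective covers are limits of towers of spectra with finitely many nonzero homotopy groups, all finite. By the usual compactness argument, a class in the $A$- or $\Tcf$-cohomology of a CW complex vanishes if it vanishes on all finite subcomplexes \cite[\S3]{Sul74}. We use this to reduce to Lemma~\ref{lem:j}.

\begin{proof}[Proof of Theorem C]
We must show that $L\gl R$ is unstably split. The last sentence of the theorem then follows from \eqref{eq:ses} and Lemma~\ref{lem:discrepancy}.

In each case $A\to R$ is a $K(2)$-equivalence. So $\gl A\to\gl R$ is a $K(2)$-equivalence, and the boundary map for $R$ factors through the one for $A$. We may therefore take $R=A$.

Suppose $p\geq5$ and put $Y=L\gl A$. Then $Y_{12}\simeq A_{12}$ is $K$-even. For $i\geq5$ we have $\pi_iY\cong\pi_iA$ by Lemma~\ref{lem:discrepancy}, and this is zero when $i$ is odd. So Proposition~\ref{prop:even}(1) applies.

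Suppose $p\leq3$. By Proposition~\ref{prop:units} it suffices to show that $\Tcf$ is unstably split. A $4$-connected space has a CW model with one vertex and no other cells below dimension $5$. Its nonempty finite subcomplexes are $4$-connected, so we may assume that $Z$ is finite. By Lemma~\ref{lem:free}, the image of $[Z,I]$ in $[Z,A_1]$ is $t[Z,A_1]$. Hence the kernel of $\partial$ on $[Z,A_{12}]$ is
\[
  \mathcal K=t\,\kappa[Z,A_1]+\iota[Z,A_2].
\]
Corollary~\ref{cor:lift} shows that $\kappa[Z,A_1]\subseteq\mathcal K$. Since $j$ comes from $\pi_0A_2$, we obtain
\[
  j\mathcal K\subseteq\kappa[Z,A_1]+\iota[Z,A_2]\subseteq\mathcal K.
\]
Lemma~\ref{lem:j} completes the proof.
\end{proof}

\section{The lifting theorem and uniqueness}\label{sec:lifting}

\subsection{Proof of Theorem A}\label{sec:proofA}
We begin by gluing the solutions at heights one and two. The notation is that of Section~\ref{sec:sections}.

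\begin{prop}\label{prop:glue}
Let $Y$ be local and let $h\in N_Y(X)$ be a homotopy $Q$-section.
\begin{enumerate}
\item There is an $H\in N_Y(b)$ such that $\varepsilon^*H$ and $h$ have the same images in $N_{Y_1}(X)$ and in $N_{Y_2}(X)$.
\item If $\partial$ vanishes on $[\Sigma X,Y_{12}]$, then $\varepsilon^*H=h$. In this case the preimage of $h$ in $N_Y(b)$ is a torsor under the image of $\partial\colon[\Sigma b,Y_{12}]\to[b,Y]$.
\end{enumerate}
\end{prop}

\begin{proof}
For $n=1,2$, Proposition~\ref{prop:mono} gives a class $H_n\in N_{Y_n}(b)$ that restricts to the image of $h$. The images of $H_1$ and $H_2$ in $N_{Y_{12}}(b)$ have the same restriction to $X$. Since $Y_{12}$ is $K(1)$-local, the same proposition shows that they are equal. The space of nullhomotopies for $Y$ is the pullback of those for $Y_1$ and $Y_2$ over that for $Y_{12}$. So some $H\in N_Y(b)$ maps to both $H_1$ and $H_2$. This proves (1).

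Under the hypothesis of (2), the map $[X,Y]\to[X,Y_1]\oplus[X,Y_2]$ is injective. It kills the difference of $\varepsilon^*H$ and $h$, so these agree. The maps $[b,Y_n]\to[X,Y_n]$ are also injective. Hence the kernel of $\varepsilon^*\colon[b,Y]\to[X,Y]$ equals the kernel of $[b,Y]\to[b,Y_1]\oplus[b,Y_2]$, which is the image of $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Write $X=\Oi b$ with $b$ a $4$-connected spectrum. Since $M$ and $TM$ are connective, replacing $R$ by its connective cover changes none of the sets of $\ei$, $A_\infty$, or $\hi$ maps. So the statements for $\tmf$ and $\tmf^\wedge_p$ follow from those for $\Tmf$ and $\Tmf^\wedge_p$.

\emph{Case} (a). The ring $R$ is now local, and $Y=L\gl R$ is unstably split by Theorem~C. Lemma~\ref{lem:discrepancy} lets us replace $\gl R$ by $Y$ in \eqref{eq:thom} and in $N_{\gl R}(X)$. By Lemma~\ref{lem:translate}, an $\hi$ map gives a homotopy $Q$-section in $N_Y(X)$. It lifts to $N_Y(b)=\pi_0\ei(M,R)$ by Proposition~\ref{prop:glue}.

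Two lifts differ by $\partial y$ for some $y\in[\Sigma b,Y_{12}]$. By \eqref{eq:thom}, their underlying $A_\infty$ maps differ by the image under $\partial$ of the restriction of $y$ to the space $BX$. This space is $4$-connected, so the difference is zero.

\emph{Case} (b). Put $\widehat R=\prod_pR^\wedge_p$. Then $R$ is the pullback of the $\ei$ rings $\widehat R$ and $R_\bQ$ over $\widehat R_\bQ$. If $R'$ is a rational $\ei$ ring, then $\gl R'\to(\gl R')_\bQ$ has $0$-truncated fiber. As in Lemma~\ref{lem:discrepancy} we may replace $\gl R'$ by its rationalization. Lemma~\ref{lem:translate} and Proposition~\ref{prop:mono} then give a bijection
\begin{equation}\label{eq:rational}
  \pi_0\ei(M,R')\cong\hi(M,R').
\end{equation}

Let $f\colon M\to R$ be an $\hi$ map. By case (a) and \eqref{eq:rational}, its composites to $\widehat R$ and to $R_\bQ$ lift to $\ei$ maps. By \eqref{eq:rational} these lifts agree in $\pi_0\ei(M,\widehat R_\bQ)$, so they glue to an $\ei$ map $f'\colon M\to R$. The difference $f-f'\in R^0(M)$ comes from
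\[
  \widehat R_\bQ^{-1}(M)\cong\prod_{n\geq0}\mathrm{Hom}\big(H_n(X;\bQ),\pi_{n+1}\widehat R_\bQ\big).
\]
The hypothesis on $X$ makes $H_*(X;\bQ)$ even, and $\pi_{n+1}\widehat R_\bQ=0$ for even $n\geq0$ by (T1). So this group is zero, and $f'$ lifts $f$.
\end{proof}

Part (1) of Proposition~\ref{prop:glue} needs no hypothesis on the local spectrum $Y$. It gives the following statement for all rings of height at most two.

\begin{cor}\label{cor:general}
Let $M$ be as in Theorem~A and let $R$ be any local $\ei$ ring. For every $\hi$ map $f\colon M\to R$ there is an $\ei$ map $M\to R$ that becomes homotopic to $f$ after composition with $R\to L_{K(1)}R$.
\end{cor}

\begin{proof}
Apply Lemmas~\ref{lem:translate} and~\ref{lem:discrepancy} and Proposition~\ref{prop:glue}(1) to $Y=L\gl R$. The spectrum $Y'=L\gl L_{K(1)}R$ is $K(1)$-local, so $Y\to Y'$ factors through $Y_1$. The two maps therefore agree in $N_{Y'}(X)$, and Lemma~\ref{lem:discrepancy} applies to $L_{K(1)}R$.
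\end{proof}

\subsection{Observations on $E_2$}
A choice of $\ei$ map $M\to R$ identifies $\ei(M,R)$ with the space $\Map(b,\gl R)$ of infinite loop maps $X\to GL_1R$. The bar resolution of $X$ for the monad $Q$ gives the spectral sequence of \cite[Thm.~A]{JN14} for this space:
\[
  E_2^{s,t}=\pi^s[\Sigma^tQ^\bullet X,\gl R]\Longrightarrow\pi_{t-s}\Map(b,\gl R).
\]

\begin{prop}\label{prop:E2}
Let $X$ be $4$-connected, let $R$ be as in Theorem~C, and put $Y=L\gl R$. For $t\geq0$ we have $E_2^{s,t}=0$ when $s\geq2$, and there is an exact sequence
\[
  0\to E_2^{0,t}\to[\Sigma^tb,Y_1]\oplus[\Sigma^tb,Y_2]\to[\Sigma^tb,Y_{12}]\to E_2^{1,t}\to0.
\]
\end{prop}

\begin{proof}
Each space $\Sigma^tQ^sX$ is $4$-connected. So we may replace $\gl R$ by $Y$, and \eqref{eq:ses} gives a short exact sequence of cosimplicial abelian groups. After $K(n)$-localization, the maps \eqref{eq:section} give the augmented simplicial object $(\Si\Oi)^{\bullet+1}b\to b$ a contraction in the homotopy category: they satisfy $d_0s=\mathrm{id}$ and $d_{i+1}s=sd_i$. So for $Y'=Y_1,Y_2,Y_{12}$, the cohomology of $[\Sigma^tQ^\bullet X,Y']$ is $[\Sigma^tb,Y']$, concentrated in degree zero. The long exact sequence in cohomology gives the result.
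\end{proof}

\subsection{Theorem B: string orientations and their genera}
Now let $M=\MString$ and $b=ko\langle8\rangle$. Then $L_{K(1)}b\simeq KO_p$ and $L_{K(2)}b=0$.

\begin{proof}[Proof of Theorem B]
As before we may replace $\tmf$ by $R=\Tmf$. For each prime $p$ we put $Y=L\gl A$.

(1) Let $f$ and $f'$ be $\hi$ maps with the same genus. By Theorem~A we may regard them as $\ei$ maps. A map to a rational spectrum is determined by its effect on homotopy groups. So by \eqref{eq:rational}, $f$ and $f'$ become homotopic as $\ei$ maps to $R_\bQ$, and hence as $\ei$ maps to $A_\bQ$.

Let $x\in[b,\gl A]=[b,Y]$ be the difference of their composites to $A$. We have just seen that $x$ is zero on rational homotopy. The groups $\pi_{4k}A_1$ are torsion-free, so the image of $x$ in $[b,Y_1]=[KO,A_1]$ is zero on $\pi_{4k}$ for $k\geq2$. This image vanishes by Lemma~\ref{lem:maps}, which applies to $A_1$ by Lemma~\ref{lem:KU} if $p\geq5$ and by Lemma~\ref{lem:free} if $p\leq3$. Also $[b,Y_2]=0$. By \eqref{eq:ses} we conclude that $\varepsilon^*x=0$.

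Thus $f$ and $f'$ are homotopic as maps to $R^\wedge_p$ for every $p$, and as maps to $R_\bQ$. Since $\widehat R_\bQ^{-1}(M)=0$, they are homotopic.

(2) At any base point, $\pi_1\ei(M,\widehat R_\bQ)=[\Sigma b,\gl\widehat R_\bQ]$ vanishes by parity. So $\pi_0\ei(M,R)$ is the fiber product of the sets $\prod_p\pi_0\ei(M,R^\wedge_p)$ and $\pi_0\ei(M,R_\bQ)$ over $\pi_0\ei(M,\widehat R_\bQ)$. In view of \eqref{eq:rational}, the set of lifts of an $\hi$ map is the product over $p$ of the sets of lifts of its $p$-completions. By Proposition~\ref{prop:glue}(2), the factor at $p$ is a torsor under the cokernel of
\[
  \gamma\colon[\Sigma KO,A_1]\longrightarrow[\Sigma KO,A_{12}].
\]

For odd $p$ the target is zero by Lemma~\ref{lem:maps}. For $p=2$, Proposition~\ref{prop:units} shows that $\gamma$ has the same image as $\kappa i$. By Lemma~\ref{lem:free}, $\kappa i$ is the inclusion of a summand with complement $\prod_\bN KO_2$. By \eqref{eq:KOKO}, the cokernel is
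\[
  \prod_\bN[\Sigma KO,KO_2]\cong\prod_{\bN\times\bN}\pi_1KO_2\cong\prod_\bN\bZ/2.
\]

The last sentence of the theorem follows because an $\ei$ map with the Witten genus exists \cite{AHR}.
\end{proof}

In the spectral sequence of Proposition~\ref{prop:E2}, the group just computed is $E_2^{1,1}$. The rational maps associated to the Hopf fibration in \cite[\S5.2]{JN14} are detected in the same bidegree.

\section{Computations}\label{sec:computations}

\subsection{Spaces of orientations}

\begin{example}\label{ex:space}
Let $p\leq3$ and $b=ko\langle8\rangle$. By Lemma~\ref{lem:discrepancy} and Proposition~\ref{prop:units},
\[
  \ei(\MString,\tmf^\wedge_p)\simeq\Map(b,KO_p)\times\Map(b,\Tcf).
\]
The fiber of $\Tcf\to A_2$ is the fiber of $\kappa i$, which is $\Sigma^{-1}\prod_\bN KO_p$ by Lemma~\ref{lem:free}. Since $b$ is $K(2)$-acyclic, \eqref{eq:KOKO} gives
\[
  \ei(\MString,\tmf^\wedge_p)\simeq\prod_\bN\Oi KO_p\times\prod_\bN\Omega^{\infty+1}KO_p.
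\]
By the proof of Theorem~B, the components of the first factor correspond to the $\hi$ maps. The components of the second factor index the lifts of any one of them.
\end{example}

\subsection{The zeroth space of $\tmf$}
The additive analogue of Theorem~C holds with no connectivity hypothesis. Let $\overline A$ be the cofiber of $\kappa$. It is also the cofiber of $A\to A_2$.

\begin{thm}\label{thm:wilson}
At every prime there is an equivalence of spaces
\[
  \Oi L_{K(2)}\tmf\simeq\Oi\tmf^\wedge_p\times\Oi\overline A.
\]
In particular, $(\tmf^\wedge_p)^0(Z)\to(L_{K(2)}\tmf)^0(Z)$ is injective for every space $Z$.
\end{thm}

\begin{proof}
It suffices to show that $\overline A\to\Sigma A$ vanishes on $[Z,\overline A]$ for every pointed space $Z$. Indeed, the case $Z=\Oi\overline A$ then gives a section of the principal fibration $\Oi A_2\to\Oi\overline A$, whose fiber is $\Oi A=\Oi\tmf^\wedge_p$.

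For $p\geq5$ the spectrum $\overline A$ is $K$-even by (T2), so Proposition~\ref{prop:even}(2) applies.

For $p\leq3$ the map $A_{12}\to\overline A$ has a section by Lemma~\ref{lem:free}. So it suffices to show that $\partial\colon[Z,A_{12}]\to[Z,\Sigma A]$ is zero, and we may assume that $Z$ is finite. The kernel of $\partial$ is $\kappa[Z,A_1]+\iota[Z,A_2]$, and the second summand is stable under $j$. Given $x\in[Z,A_1]$, apply Corollary~\ref{cor:lift} to the class $c_4x$ on the $7$-connected space $\Sigma^8Z$. We get $c_4x=z+tx'$ with $z$ coming from $A$. Hence in $[Z,A_{12}]$ we have
\[
  j\,\kappa(x)=c_4^2\Delta^{-1}z+\kappa(c_4^{-1}x').
\]
The first term comes from $A_2$ by (T3). So the kernel is stable under $j$, and Lemma~\ref{lem:j} applies.
\end{proof}

\begin{cor}
Let $X$ be a connected infinite loop space. Every pointed map $X\to\Oi\tmf^\wedge_p$ that commutes up to homotopy with the $Q$-algebra structure maps is homotopic to an infinite loop map.
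\end{cor}

\begin{proof}
The map $\partial\colon A_{12}\to\Sigma A$ factors through $\overline A$, so it vanishes on all spaces. Apply Proposition~\ref{prop:glue} with $Y=A$ and $J=0$.
\end{proof}

\subsection{Computational lemmas}\label{sec:lemmas}
It remains to prove the $K(1)$-local statements used above. By \cite[Thm.~4.1]{HS99}, there is a unit-preserving map of spectra $E(1)\to L_{K(1)}MU$. Hence there is also such a map $KU\to L_{K(1)}MU$.

\begin{lem}\label{lem:KU}
A $K$-even spectrum $N$ is a retract of the $p$-completion of a wedge of copies of $KU$.
\end{lem}

\begin{proof}
The identity of $N$ factors as
\[
  N\to L_{K(1)}(KU\wedge N)\to L_{K(1)}(MU\wedge N)\to N.
\]
Since $KU_*MU$ is flat over $MU_*$, the module $\pi_*(KU\wedge N)=KU_*MU\otimes_{MU_*}\pi_*N$ is even and torsion-free. Lifts of a basis of $\pi_0(KU\wedge N)/p$ define a $KU$-module map from a wedge of copies of $KU$ to $KU\wedge N$. It is an equivalence modulo $p$.
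\end{proof}

Put $\Gamma=\bZ_p^\times/\{\pm1\}$. The homotopy of $L_{K(1)}(KO\wedge KO)$ is the module of continuous functions $\Gamma\to\pi_*KO_p$. This is the completion of a free module on countably many generators of degree zero. So the function spectrum satisfies
\begin{equation}\label{eq:KOKO}
  F(KO,KO_p)\simeq\prod_\bN KO_p.
\end{equation}
Its $\pi_0$ is the module of $\bZ_p$-valued measures on $\Gamma$, and a measure $\nu$ acts on $\pi_{4k}$ as multiplication by $\int x^{2k}\,d\nu$. See \cite[\S9]{AHR}.

\begin{lem}\label{lem:maps}
Let $W$ be a retract of the $p$-completion of a wedge of copies of $KO$ or, if $p$ is odd, of $KU$.
\begin{enumerate}
\item A map $KO\to W$ is null if it is zero on $\pi_{4k}$ for all $k\geq2$. For $p\leq3$ it suffices that it be zero on $\pi_{8m}$ for all $m\geq1$.
\item If $p$ is odd, then $[\Sigma KO,W]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
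The completed wedge is a retract of the corresponding product. To see this, extend the standard vectors to a basis of the mod $p$ reduction of $\pi_0$ of the product. The product is then the completed wedge on that basis. For odd $p$ we have $KU^\wedge_p\simeq KO_p\vee\Sigma^2KO_p$. So we may assume that $W=KO_p$, or that $p$ is odd and $W=\Sigma^2KO_p$.

Now \eqref{eq:KOKO} gives (2), and it gives (1) for $W=\Sigma^2KO_p$. For $W=KO_p$, note that the function $x^2$ is injective on $\Gamma$ and takes unit values. By the $p$-adic Stone--Weierstrass theorem, the functions $x^{2k}$ with $k\geq2$ span a dense subspace of $C(\Gamma,\bQ_p)$. So a measure that annihilates them is zero. For $p\leq3$ the function $x^4$ is also injective on $\Gamma$, and the same argument applies to the $x^{4m}$.
\end{proof}

\emph{For the rest of this section, $p\leq3$.} Call a spectrum \emph{$KO$-like} if it is $K(1)$-local, its groups $\pi_{-1}$, $\pi_{-2}$, and $\pi_{-3}$ vanish, and $\pi_{-4}$ is torsion-free. Completed wedges of copies of $KO$ are $KO$-like. So are $A_1$, $A_{12}$, and the cofiber $A_1/t$, by (T4).

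\begin{lem}\label{lem:criterion}
A map of $KO$-like spectra that is bijective on $\pi_0/p$ is an equivalence.
\end{lem}

\begin{proof}
Let $\mathcal V=S/3$ if $p=3$, and let $\mathcal V=S/2\wedge C\eta$ if $p=2$. This complex of type one has a $v_1$-self-map of degree $2p-2$; for $p=2$ see \cite{DM81}. Let $W$ be $KO$-like. The long exact sequences of the cell structure give
\[
  \pi_0(W\wedge\mathcal V)=\pi_0W/p,\qquad\pi_i(W\wedge\mathcal V)=0\quad\text{for }-(2p-2)<i<0.
\]
The self-map acts invertibly on $W\wedge\mathcal V$. So the given map becomes an equivalence after smashing with $\mathcal V$, and it is therefore a $K(1)$-equivalence.
\end{proof}

\begin{lem}\label{lem:free}\leavevmode
\begin{enumerate}
\item The sequence $A_1\xrightarrow{t}A_1\xrightarrow{c}KO_p$ is a cofiber sequence. In particular $I\simeq A_1$.
\item The spectrum $A_1$ is a completed wedge of copies of $KO$.
\item Both $\kappa$ and $\kappa i$ are inclusions of summands, and their complements are completed wedges of copies of $KO$. The complement of $\kappa i$ is equivalent to $\prod_\bN KO_p$.
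\end{enumerate}
\end{lem}

\begin{proof}
The ring map $c$ kills $t$, so it factors through $A_1/t$. The map $A_1/t\to KO_p$ is bijective on $\pi_0$, and (1) follows from Lemma~\ref{lem:criterion}.

Next we find a map of spectra $e\colon KO_p\to A_1$ that preserves the unit. For $p=3$ the ring $A_1$ is even, hence complex orientable, and we use $KO_3\simeq E(1)^\wedge_3\to L_{K(1)}MU\to A_1$. For $p=2$ the map $\MString\to\MSpin$ is a $K(1)$-equivalence, because the fiber $K(\bZ,3)$ of $B\mathit{String}\to B\mathit{Spin}$ is $K(1)$-acyclic. The splitting of \cite{ABP67} gives a unit-preserving map $ko\to\MSpin_{(2)}$. We localize it and compose with a string orientation of $A_1$.

For $W=A_1$ or $A_{12}$, each $a\in\pi_0W$ now extends to the map $a\cdot e\colon KO_p\to W$. If we let $a$ range over lifts of a basis of $\pi_0A_1/p$, then Lemma~\ref{lem:criterion} gives (2).

On $\pi_0/p$, the maps $\kappa$ and $\kappa i$ are the inclusions of $\bF_p[t]$ and $t\,\bF_p[t]$ in $\bF_p(\!(j)\!)$. Lifts of a basis of either cokernel define a map to $A_{12}$ from a completed wedge of copies of $KO$. By Lemma~\ref{lem:criterion} this wedge is a complement. For $\kappa i$ the cokernel is $\bF_p[\![j]\!]\cong\prod_\bN\bF_p$. The spectrum $\prod_\bN KO_p$ is also the completed wedge on a basis of this vector space, which proves (3).
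\end{proof}

The next lemma extends the formula of \cite{Hop02,AHR} for $\gamma$ from classical to $p$-adic modular forms; compare \cite[\S3]{DW15}.

\begin{lem}\label{lem:gamma}
For every $m\in\bZ$, the map $\gamma$ induces $\kappa(1-U)$ on $\pi_{8m}A_1$.
\end{lem}

\begin{proof}
It suffices to prove this modulo $p^n$ for each $n$. For $W=A_1$ or $A_{12}$ we have $\pi_{8m}(W/p^n)=\pi_{8m}W/p^n$. Choose a $v_1$-self-map $v$ of $S/p^n$. After replacing $v$ by a power, we may assume that it has degree $8d$, that it acts on $KU/p^n$ as a power of the Bott class, and that the $q$-expansion of $c_4^d$ is $1$ modulo $p^n$.

Then $v$ acts invertibly on $\pi_*(W/p^n)$ and commutes with $\gamma$ and $\kappa$. By naturality with respect to $A_1\to KU[\![q]\!]^\wedge_p$, it preserves $q$-expansions. Since $t=q+\cdots$, the $q$-expansion is injective on $\pi_{8m}A_1/p^n$. So on these groups $v$ is multiplication by $c_4^d$, and it commutes with $U$. Given $g\in\pi_{8m}A_1/p^n$, it is therefore enough to prove the formula for some $v^rg$.

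Write $g=c_4^mG(t)$ for a polynomial $G$. For large $r$, the form $v^rg=c_4^{m+rd}G(\Delta/c_4^3)$ is a polynomial in $c_4$ and $\Delta$ that is divisible by $c_4$, and its weight $k$ exceeds $n$. By (T3) it is the image of some $x\in\pi_{2k}A$. Modulo $p^n$, the formulas (T6) become $\ell_1(x)=v^rg$ and $\iota\ell_2(x)=\kappa(1-U)v^rg$. The identity $\gamma\ell_1=\iota\ell_2$ now gives the claim.
\end{proof}

The last lemma is a special case of a result of Serre \cite{Ser73}. We include the short proof.

\begin{lem}\label{lem:U}
The operator $1-U$ is bijective on $t\,\bF_p[t]\subset\bF_p[\![q]\!]$.
\end{lem}

\begin{proof}
The Eisenstein series $E_2$ and $E_4$ are congruent to $1$ modulo $24$. So $t=\Delta$ in $\bF_p[\![q]\!]$, and the derivation $\theta=q\,d/dq$ satisfies $\theta\Delta=E_2\Delta=\Delta$. For any $g\in\bF_p[\![q]\!]$ we have $(Ug)^p=g-\theta^{p-1}g$. Hence $U(t^r)=t^{r/p}$ if $p$ divides $r$, and $U(t^r)=0$ otherwise. Thus $U$ is locally nilpotent on $t\,\bF_p[t]$.
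\end{proof}

\end{document}
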